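\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{On subgroup depth and the core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burciu, Kadison and K\"ulshammer proved that a subgroup $H$ of a finite group $G$ has depth at most $2m$ if its core is an intersection of $m$ conjugates of $H$, and at most $2m-1$ if the core is also central. They showed that $S_n<S_{n+1}$ has depth exactly $2n-1$. We derive both bounds, with an explicit constant, from one chain of module embeddings. The depth of $S_n<S_{n+1}$ follows without Young diagrams. Two appendices give short proofs of the depth formula for $A_n<A_{n+1}$ and of the equivalence of depth two with Rieffel's normality.
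\end{abstract}

\maketitle

\section{Introduction}

The depth of a subgroup $H$ of a finite group $G$ counts how often one must alternate induction and restriction before new irreducible constituents cease to appear \cite{BK,BKK}. Subgroups of depth at most two are precisely the normal ones \cite{KK}. In general, suppose that the core $N=\bigcap_{g\in G}gHg^{-1}$ is already the intersection of $m$ conjugates of $H$. The core theorem of Burciu, Kadison and K\"ulshammer \cite[Theorem~6.9]{BKK} bounds the depth by $2m$, and by $2m-1$ when $N$ is central in $G$. The second bound is attained by $S_n<S_{n+1}$, which has depth $2n-1$ \cite[Theorem~6.19]{BKK}. The core theorem ties depth to the base size of permutation groups, and is a principal tool in Burness's work on simple groups \cite{Bu}. Our purpose is to give a simpler proof of these two theorems.

The argument in \cite{BKK} has four stages. Depth is first translated into distances in the inclusion diagram, separately for each parity. The connected components of the diagram are then determined, using Clifford theory and the theorem that the powers of a faithful character contain every irreducible character. Repeated Mackey decomposition bounds the distances within a component. Finally, the branching rule gives the lower bound for symmetric groups.

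Of these stages we retain only the conclusion of the Mackey calculation: after $m-1$ rounds of induction and restriction, a module induced from $N$ appears. We read this off from a choice of coset representatives. The point of our proof is that the \emph{entire} module obtained in the next round embeds in a multiple of this induced module, as one sees by restricting it to $N$ and inducing back. This embedding is itself the depth inequality, for both parities at once, so no distances or components are needed. Apart from the definition of an induced module, the two theorems require only complete reducibility and Frobenius reciprocity.

The closest precedent we know is Kadison's \cite[Theorem~2.15]{K2}. He compares the Mackey summands of tensor powers of $\C[G/H]$ with $\C[G/N]$ in a similar way, and obtains the bound $2m+1$ for the related invariant called h-depth. Lemma~\ref{lem} below is a coordinate form of the known description of iterated induction by these tensor powers \cite[Proposition~3.6]{K1}. The underlying bisets are the subject of Boltje, Danz and K\"ulshammer \cite{BDK}, whose theory of combinatorial depth also gives the upper bound for $S_n<S_{n+1}$. Our lower bound rests on the classical observation that a tuple fixed by a transposition cannot support the sign character. It is a special case of del Valle's argument in \cite{V1,V2}, where the matching upper bound is quoted from \cite{FKR}. None of these results is assumed below.

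Section~2 recalls the definition of depth. Section~3 proves the core theorem and applies it to symmetric groups. The appendices are not needed for either result. In Appendix~A the same lemma, together with the branching rule, gives the formula of Danz and K\"ulshammer for alternating groups. Appendix~B treats the characterization of depth two in \cite[Section~4]{BKK}.

All groups are finite, and all modules are finite-dimensional left modules over $\C$. We write $qV$ for the direct sum of $q$ copies of $V$.

\section{Depth of an inclusion matrix}

Let $H\leq G$. The \textit{inclusion matrix} $M$ has a row for each simple $H$-module $W$ and a column for each simple $G$-module $U$. Its $(W,U)$-entry is the multiplicity of $W$ in $\Res^G_HU$. Its powers are defined for $k\geq0$ by
\[
M^{2k}=(MM^t)^k,\qquad M^{2k+1}=(MM^t)^kM.
\]

\begin{definition}[\cite{BKK}]
The \textit{depth} of $H$ in $G$ is the least $d\geq 1$ such that the \textit{depth $d$ inequality} $M^{d+1}\leq qM^{d-1}$ holds entrywise for some positive integer $q$.
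\end{definition}

We admit $d=1$, as in \cite[Section~3]{BKK}. Multiplication on the right by $M$ or $M^t$ turns a depth $d$ inequality into a depth $d+1$ inequality.

On vectors of multiplicities, $M$ acts as restriction and, by Frobenius reciprocity, $M^t$ acts as induction. Hence $MM^t$ is the matrix of the functor
\[
T=\Res^G_H\Ind^G_H .
\]
Thus column $W$ of $M^{2k}$ lists the multiplicities of the simple $H$-modules in $T^kW$, and column $U$ of $M^{2k+1}$ lists those in $T^k(\Res^G_HU)$.

\section{Inclusions of finite groups}

Put $\Omega=G/H$, and let $N$ be the core of $H$, that is, the kernel of the action of $G$ on $\Omega$. The stabilizer in $H$ of a tuple $\omega\in\Omega^k$ is denoted by $H_\omega$. It always contains $N$.

\begin{lemma}\label{lem}
Let $X$ be an $H$-module and $k\geq0$. Then
\[
T^kX=\bigoplus_{\omega\in\Omega^k}X_\omega,\qquad hX_\omega=X_{h\omega}\quad(h\in H),
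\]
where $X_\omega$ is a copy of $X$ on which each $h\in H_\omega$ acts as $g^{-1}hg\in H$, for some $g\in G$ depending only on $\omega$. If $X=\C$ is trivial, then $T^kX$ is the permutation module $\C[\Omega^k]$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. Otherwise $T^kX=\C G\otimes_{\C H}\cdots\otimes_{\C H}\C G\otimes_{\C H}X$. Let $R$ be a left transversal of $H$ in $G$. Each $r^{-1}R$ is again a left transversal, so $T^kX$ is the direct sum of the spaces
\[
X_{(r_1H,\dots,r_kH)}=r_1\otimes r_1^{-1}r_2\otimes\cdots\otimes r_{k-1}^{-1}r_k\otimes X\qquad(r_i\in R).
\]
For $h\in H$ write $hr_i=s_ih_i$ with $s_i\in R$ and $h_i\in H$. Then $h_i\,r_i^{-1}r_{i+1}=s_i^{-1}s_{i+1}\,h_{i+1}$, whence
\[
h(r_1\otimes\cdots\otimes r_{k-1}^{-1}r_k\otimes x)=s_1\otimes\cdots\otimes s_{k-1}^{-1}s_k\otimes h_kx .
\]
This formula gives all the assertions, with $g=r_k$.
\end{proof}

By the definition of induction, the summands along the $H$-orbit of $\omega$ add up to an induced module. So we have an embedding of $H$-modules
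\begin{equation}\label{orbit}
\Ind_{H_\omega}^HX_\omega\hookrightarrow T^kX .
\end{equation}

\subsection{The core theorem}

\begin{theorem}\label{core}
Suppose that $N$ is an intersection of $m\geq1$ conjugates of $H$, and let $q=[G:H]^m$.
\begin{enumerate}
\item[(i)] We have $M^{2m+1}\leq qM^{2m-1}$, so the depth of $H$ in $G$ is at most $2m$.
\item[(ii)] If $N$ is central in $G$, then $M^{2m}\leq qM^{2m-2}$, so the depth is at most $2m-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i) let $X$ be the restriction to $H$ of a simple $G$-module, and for (ii) let $X$ be a simple $H$-module. By the description of the columns in Section~2, it suffices to embed $T^mX$ in $q\,T^{m-1}X$.

Twisting the action of $N$ on $X$ by conjugation with $g\in G$ does not change its isomorphism type. Indeed, in (i) the map $x\mapsto gx$ is an isomorphism, and in (ii) the twist is trivial. Hence every summand $X_\omega$ in Lemma~\ref{lem} is isomorphic to $Y=\Res^H_NX$ as an $N$-module. In particular, $\Res^H_NT^mX\cong qY$.

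As $N$ is normal, we may conjugate the $m$ given subgroups so that one of them is $H$. The others are stabilizers of points of $\Omega$, so $H_\omega=N$ for some $\omega\in\Omega^{m-1}$. Now
\[
T^mX\ \hookrightarrow\ \Ind_N^H\Res^H_NT^mX\ \cong\ q\Ind_N^HY\ \hookrightarrow\ q\,T^{m-1}X .
\]
The first map is $v\mapsto\sum_{hN\in H/N}h\otimes h^{-1}v$, and the last comes from \eqref{orbit}.
\end{proof}

\begin{remark}
The proof of (ii) needs only that the characters of $H$ restrict to $G$-invariant functions on $N$. So (ii) holds whenever $G=HC_G(x)$ for every $x\in N$. For $m=1$ this is the sufficiency half of the depth one criterion of Boltje and K\"ulshammer \cite{BKu}.
\end{remark}

\subsection{Depth of $S_n$ in $S_{n+1}$}

\begin{theorem}\label{sym}
If $n\geq2$, then the depth of $S_n$ in $S_{n+1}$ is $2n-1$.
\end{theorem}

\begin{proof}
Identify $\Omega$ with $\{1,\dots,n+1\}$. The stabilizers of $n$ distinct points intersect trivially, so the depth is at most $2n-1$ by Theorem~\ref{core}(ii).

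It remains to rule out the depth $2n-2$ inequality $M^{2n-1}\leq qM^{2n-3}$. By Lemma~\ref{lem}, the $(\mathrm{sgn},\C)$-entry of $M^{2k+1}$ is the multiplicity of the sign module of $S_n$ in $\C[\Omega^k]$. For $k=n-1$ it is positive, because the orbit of $(1,\dots,n-1)$ spans a regular module. For $k=n-2$, every $\omega\in\Omega^k$ omits two of the letters $1,\dots,n$, and is fixed by the transposition $\tau$ of these letters. Any homomorphism $f\colon\C[\Omega^k]\to\mathrm{sgn}$ then satisfies $f(\omega)=f(\tau\omega)=-f(\omega)$, so the entry is zero.
\end{proof}

\appendix

\section{Inclusions of alternating groups}

The next formula is \cite[Proposition~A.5]{BKK}, where it is proved by transferring paths between the inclusion diagrams of symmetric and alternating groups. We use fixed vectors instead.

Let $S^\lambda$ be the simple $S_n$-module of the partition $\lambda$. By the branching rule \cite[Section~2.4]{JK}, its restriction to $S_j$ contains $S^\mu$ if and only if the diagram of $\mu$ lies inside that of $\lambda$. The vectors fixed by $A_j$ form the sum of the trivial and sign components for $S_j$. Hence, for $L\subseteq\{1,\dots,n\}$:
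\begin{itemize}
\item[$(*)$] the alternating group $\Alt(L)$ fixes a nonzero vector of $S^\lambda$ if and only if $\lambda$ has a row or column of length at least $|L|$.
\end{itemize}

\begin{prop}
If $n\geq3$, then the depth of $A_n$ in $A_{n+1}$ is $2(n-\lceil\sqrt n\,\rceil)+1$.
\end{prop}

\begin{proof}
Put $l=\lceil\sqrt n\,\rceil\geq2$ and $k=n-l\geq1$, and identify $\Omega$ with $\{1,\dots,n+1\}$.

We claim that if $|L|=l$, then $\Alt(L)$ fixes a nonzero vector in every simple $A_n$-module $W$. Embed $W$ in some $S^\lambda$, and let $\tau$ transpose two letters of $L$. Then $S^\lambda$ is $W$ or $W\oplus\tau W$. Since $n>(l-1)^2$, it has a nonzero fixed vector by $(*)$. As $\tau$ normalizes $\Alt(L)$, the fixed spaces of $W$ and $\tau W$ have equal dimension, which proves the claim.

Let $X$ be a simple $A_n$-module and $\omega=(l+1,\dots,n)\in\Omega^k$. The stabilizer of $\omega$ is $A_l$, and by Lemma~\ref{lem} it acts on $X_\omega$ as some $\Alt(L)\leq A_n$ with $|L|=l$ acts on $X$. By the claim and \eqref{orbit}, $T^kX$ contains $\Ind_{A_l}^{A_n}\C$. By the claim and Frobenius reciprocity, this module contains every simple $A_n$-module. So all entries of $M^{2k}$ are positive, and the depth is at most $2k+1$. Since $M$ has no zero column, all entries of $M^{2k+1}$ are positive too.

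Now choose a partition $\lambda$ of $n$ inside an $l\times l$ square. Each tuple in $\Omega^{k-1}$ omits $l+1$ of the letters $1,\dots,n$, and is fixed by the alternating group on them. By $(*)$, every $A_n$-homomorphism $\C[\Omega^{k-1}]\to S^\lambda$ is zero. Thus the column of $M^{2k-1}$ at the trivial module has a zero entry, and no depth $2k$ inequality holds.
\end{proof}

\section{Depth two and normal subrings}

Let $B\subseteq A$ be a unital inclusion of finite-dimensional semisimple $\C$-algebras, with inclusion matrix $M=(m_{ij})$ defined as in Section~2. Following Rieffel \cite{R}, call $B$ \textit{normal} in $A$ if $(I\cap B)A=A(I\cap B)$ for every maximal two-sided ideal $I$ of $A$. The reduction to central idempotents below is the one used in \cite{R} and \cite[Section~4]{BKK}. We arrange it to give both implications together.

\begin{prop}
The matrix $M$ satisfies a depth two inequality if and only if $B$ is normal in $A$.
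\end{prop}

\begin{proof}
Let $U_j$ be the simple $A$-modules, let $e_i$ be the primitive central idempotents of $B$, and put $C_j=\{i: m_{ij}>0\}=\{i:e_iU_j\neq0\}$. The $(i,j)$-entry of $MM^tM$ is positive exactly when $i$ lies in some $C_k$ that meets $C_j$. So a depth two inequality holds if and only if
\begin{equation}\label{supports}
C_k\subseteq C_j\quad\text{or}\quad C_k\cap C_j=\emptyset\qquad\text{for all } j,k.
\end{equation}

The maximal ideals of $A$ are the annihilators of the $U_j$. They meet $B$ in $Bp_j=p_jB$, where $p_j=\sum_{i\notin C_j}e_i$. Hence normality means that $p_jA=Ap_j$ for all $j$. This equality forces $p_ja=p_jap_j=ap_j$ for all $a\in A$, so it holds exactly when $p_j$ is central in $A$. Finally, $p_j$ is central if and only if it acts as $0$ or $1$ on each $U_k$, and these are the two alternatives in \eqref{supports}.
\end{proof}

\end{document}
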